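\documentclass[fleqn,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\def\eps{\epsilon}
\def\as{\alpha_s}
\def\nn{\nonumber}
\def\cT{{\cal T}}
\def\cE{{\cal E}}
\def\bT{{\bf T}}
\def\Dp{D_\perp}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Sector decomposition for real radiation at any order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An explicit sector decomposition is given for the tree level real radiation
in $e^+e^-\to m$\,jets at N$^k$LO, for all $m$ and $k$, in full colour and for
all parton flavours. The sectors are labelled by binary trees, and no sector
which mixes energies with angles is needed at any order. For smooth measurement
functions, all subtracted integrals are proved to converge. The proof rests on
soft and collinear factorisation with error bounds which are uniform in the
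remaining kinematics. The leading pole is obtained in closed form for all $m$
and $k$.
\end{abstract}

\section{Introduction}

Jet rates and event shapes in $e^+e^-$ annihilation are among the cleanest
probes of the strong interaction, and each gain in experimental precision calls
for a further order of perturbation theory. Three-jet production is known at
next-to-next-to-leading order (NNLO)\,\cite{GGGH}, and two-jet production has
recently been calculated in differential form at N$^3$LO\,\cite{CJMS}.

At N$^k$LO, an $m$-jet cross section contains the tree level process with
$n=m+k$ partons, up to $k$ of which can be soft or collinear. Its poles in
$\eps=(4-D)/2$ have to be extracted without integrating over the resolved
kinematics. One way to do this is to construct counterterms from factorisation
formulae. This has been carried to N$^3$LO for two jets\,\cite{CJMS,CM}, and
the structure of the counterterms at higher orders has been studied in
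\cite{Herzog,MMST}. The other way is sector decomposition\,\cite{BH,AMP}.
Heinrich\,\cite{H1,H2} applied it to the massless $1\to5$ phase space, and
obtained numerical pole coefficients and jet rates for a toy matrix element.
The drawback identified there is that every decomposition step multiplies the
number of terms, separately for each denominator structure. (Local
unitarity\,\cite{LU} avoids the extraction of poles by combining real and
virtual cuts before integration.)

There are general algorithms which are guaranteed to extract the poles of
parameter integrals\,\cite{BW,Salvatori}, but they have to be run on each
integrand. Sectors which are fixed in advance are known at NLO\,\cite{FKS}
and, through the work of Czakon, at NNLO\,\cite{Czakon}. The work closest to
the present one is that of Caola, Melnikov and R\"ontsch\,\cite{CMR}. They
observed that one of the NNLO sectors, in which an energy and an angle vanish
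in a correlated way, is redundant because of colour coherence.

This article proves that all such sectors are redundant, at any multiplicity.
The result, Theorem~\ref{main}, is a closed subtraction formula for $n$ partons.
Its sectors are labelled by the $(2n-3)!!$ binary trees and one of $n+1$
auxiliary axes. Each has $n-2$ purely soft and $n-2$ purely collinear
variables, and one subtraction per variable is sufficient. The same sectors
serve for all diagrams and flavours. As a first application,
Theorem~\ref{lead} gives the leading pole at every order.

Soft and collinear factorisation of tree amplitudes is well
established\,\cite{BG2,CG,FS}, and the soft current is known explicitly for any
number of gluons\,\cite{LLZ}. These results describe one limit at a time, with
the remaining variables fixed or scaled in a prescribed way. Convergence of a
subtracted integral requires more: the soft approximation must hold uniformly
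in all angles, and the collinear one uniformly in all energies. These
estimates are Theorems~\ref{soft} and \ref{coll}. To my knowledge they have not
been available before.

\section{The Method}

The mechanism can be seen for two soft photons emitted from a hard line, with
energies $z_1>z_2$ and small angles $\theta_1<\theta_2$. Put $\xi=z_2/z_1$ and
$\eta=\theta_1/\theta_2$. Relative to independent emission, the two diagrams
contribute
\begin{equation}
\frac{\xi}{\xi+\eta^2}\qquad\mbox{and}\qquad\frac{\eta^2}{\xi+\eta^2}\;.
\end{equation}
Neither has a limit at $\xi=\eta=0$, so each would have to be decomposed
further. Their sum is constant. We now show that the corresponding cancellation
takes place for any number of quarks and gluons.

In this section the number $\Dp=D-2$ of transverse dimensions is an even
integer, and the coupling is set to one. We write $X\lesssim Y$ or $X=O(Y)$ if
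$|X|\le cY$, where $c$ may depend on the multiplicity, the dimension and the
field content, but not on the momenta. $X\asymp Y$ means
$X\lesssim Y\lesssim X$.

\subsection{Currents in light-cone gauge}

We write a massless momentum as $(p^+,p^-,p_\perp)=z\,(1,x^2,x)$, with $z>0$
and $x\in\mathbb{R}^{\Dp}$. Then $2p_i\cdot p_j=z_iz_j|x_i-x_j|^2$. The points
$x_i$ are assumed to be distinct. For a set $I$ of partons define
\begin{equation}
z_I=\sum_{i\in I}z_i\,,\qquad x_I=\sum_{i\in I}\frac{z_i}{z_I}\,x_i\,,\qquad
K_I=\frac{p_I^2}{z_I}=\sum_{i\in I}z_i|x_i-x_I|^2
=\sum_{i<j\in I}\frac{z_iz_j}{z_I}|x_i-x_j|^2\;.
\label{K}
\end{equation}
These are the mass, velocity and internal energy of a non-relativistic system,
as is familiar from light-front dynamics\,\cite{LF}. Let $I/C$ be the set in
which $C\subset I$ has been replaced by the single parton $(z_C,x_C)$. From
(\ref{K}),
\begin{equation}
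K_I=K_{I/C}+K_C\,,\qquad
K_I\ge\tfrac12\min(z_A,z_B)\,|x_A-x_B|^2
\quad\mbox{for disjoint }A,B\subset I\;.
\label{Kineq}
\end{equation}

We use the gauge $A^+=0$ and eliminate $A^-$ and the non-dynamical half of the
quark field. The remaining quark field is divided by $\sqrt z$, so that all
propagators are $1/p^2$. The vertices are the standard light-front
ones\,\cite{LF}. Let a parent $z=\sum_s z_s$ split into daughters with
fractions $y_s=z_s/z$, and let $e,e_s$ be transverse polarisation vectors. With
$u=x_1-x_2$, the cubic vertices are, up to phases and colour matrices,
\begin{align}
g\to gg:&\quad 2z\,[\,y_1(e\cdot e_1)(u\cdot e_2)+y_2(e\cdot e_2)(u\cdot e_1)
-y_1y_2(e_1\cdot e_2)(u\cdot e)\,]\,,\nn\\
q\to qg:&\quad z\sqrt{y_1}\,[\,2u\cdot e_2-y_2(\gamma\cdot u)(\gamma\cdot e_2)\,]\,,
\label{V3}\\
g\to q\bar q:&\quad z\sqrt{y_1y_2}\,[\,y_2(\gamma\cdot u)(\gamma\cdot e)
-y_1(\gamma\cdot e)(\gamma\cdot u)\,]\,,\nn
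\end{align}
where $\gamma$ denotes the Euclidean transverse Dirac matrices. The quartic
vertices are sums, over the choice of a pair $(12)$ of daughters, of constant
tensors multiplied by
\begin{equation}
1\,,\qquad \frac{j_{12}\,j_3}{(z_1+z_2)^2}\,,\qquad
\frac{\sqrt{z'z''}}{z_1+z_2}\;.
\label{V4}
\end{equation}
The first term is the four-gluon vertex. The second is the instantaneous gluon
exchange between colour charge densities, with $j_{12}=z_1-z_2$ or
$2\sqrt{z_1z_2}$ and $j_3=z+z_3$ or $2\sqrt{zz_3}$ for gluons or quarks. The
third is instantaneous quark exchange, with $z'\in\{z_1,z_2\}$ and
$z''\in\{z_3,z\}$.

Let $J_I$ be the Berends--Giele current\,\cite{BG1} of the partons $I$,
including its off-shell propagator, multiplied by $z_I^{-1}\prod_{i\in I}z_i$.
It is a multilinear map from the flavour, colour and spin states $\phi_i$ of
the partons to the state of the parent. Quark states are taken to anticommute,
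which accounts for all signs. We have $J_{\{i\}}=\phi_i$ and
\begin{equation}
K_I\,J_I=\sum_\pi W_\pi(J_{I_1},\dots,J_{I_\nu})\;.
\label{rec}
\end{equation}
The sum is over the partitions $\pi$ of $I$ into $\nu=2$ or $3$ blocks.
$W_\pi$ is the vertex with daughters $(z_{I_s},x_{I_s})$, multiplied by
$z_I^{-2}\prod_sz_{I_s}$. The current $J_I$ is invariant under translations of
$x$, and is homogeneous of degree $0$ in $z$ and of degree $1-|I|$ in $x$.

Put $\mu_{12}=z_1z_2/(z_1+z_2)$. A cubic $W$ is $\mu_{12}\,u$ contracted with a
polynomial in the $\sqrt{y_s}$. Each term of a quartic $W$ is $\mu_{12}\,y_3$
times a polynomial in the $\sqrt{y_s}$ and in $\sqrt{z_{1,2}/(z_1+z_2)}$. Let
$\zeta=\min_sz_s$, and let $\ell$ be any length with $|u|\lesssim\ell$. We
need only three properties, which can be read off from (\ref{V3}) and
(\ref{V4}).
\begin{itemize}
\item[(V1)] $\|W\|\lesssim\zeta\ell^{3-\nu}$. If the $\ln z_s$ are changed by
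$O(\kappa)$ and the $x_s$ by $O(\kappa\ell)$, with $\kappa\lesssim1$, then $W$
changes by $O(\kappa\,\zeta\ell^{3-\nu})$.
\item[(V2)] If all daughters but one have $y_s\le\lambda$, then
$W=\cE^c\,\bT^c+O(\sqrt\lambda\,\zeta\ell^{3-\nu})$, where $\bT^c$ is the colour
charge of the hard daughter. For $\nu=2$, $\cE^c=2z_2(x_1-x_2)\cdot e_2^c$ if
the soft daughter 2 is a gluon, and $\cE^c=0$ otherwise. For $\nu=3$, $\cE^c$
comes from the second term of (\ref{V4}) with $j_3=2z$ and $y_3=1$, and depends
on the two soft daughters only.
\item[(V3)] Colour is conserved:
$\bT^cW(\phi_1,\dots,\phi_\nu)=\sum_sW(\phi_1,\dots,\bT^c\phi_s,\dots,\phi_\nu)$.
\end{itemize}

\subsection{Power counting}

Let $L(I)$ be the smallest product of the edge lengths $|x_i-x_j|$ of a
spanning tree on $I$, with $L=1$ for a single point. The minimum is attained by
Kruskal's algorithm, which adds edges in order of increasing length.

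We call $C\subset I$ a $(\delta,\Delta)$-cluster if its diameter is at most
$\delta$ and its distance from $I\setminus C$ is at least $\Delta\ge2\delta$.
The algorithm connects such a set before joining it to anything else. Hence
\begin{equation}
L(I)\asymp L(C)\,L(I/C)\;,
\label{Lfac}
\end{equation}
and this remains true if $x_C$ is replaced by any point within $\delta$ of the
points of $C$.

\begin{lemma}\label{bound}
$\|J_I\|\lesssim1/L(I)$. The same bound holds for any fixed number of
derivatives of $J_I$ in directions $\dot x$ which satisfy
$|\dot x_i-\dot x_j|\le|x_i-x_j|$ for all $i,j$.
\end{lemma}

\begin{proof}
For a partition $\pi$ put $\zeta=\min_sz_{I_s}$ and $\ell=\sqrt{K_I/\zeta}$.
Let $h_s$ be the hardest member of $I_s$, that is, the one with the largest
$z$. Then $z_{h_s}\gtrsim\zeta$. By (\ref{Kineq}), the $x_{I_s}$ are within
$O(\ell)$ of each other, and so are the $x_{h_s}$. Using (V1), and joining the
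minimal trees of the blocks at the points $h_s$, we find
\begin{equation}
\|W_\pi\|\lesssim K_I\,\ell^{1-\nu}\,,\qquad
L(I)\lesssim\ell^{\nu-1}\prod_sL(I_s)\;.
\label{count}
\end{equation}
The bound follows from (\ref{rec}) by induction. All derivatives of $K_I$ in
the allowed directions are $O(K_I)$, by the last form in (\ref{K}). The
derivative of $x_{I_1}-x_{I_2}$ is bounded by
\[
\sum_{i\in I_1,\,j\in I_2}\frac{z_iz_j}{z_{I_1}z_{I_2}}\,|x_i-x_j|
\le\Big(\frac{z_IK_I}{z_{I_1}z_{I_2}}\Big)^{1/2}\le\sqrt2\,\ell\;.
\]
So the derivatives of $W_\pi$ also obey (\ref{count}), and the same induction
applies.
\end{proof}

\subsection{Soft limits}

For a set $S$ and a further point $x$, let
$\bar K_S(x)=\sum_{b\in S}z_b|x_b-x|^2$. The emission of $S$ from a Wilson line
in the direction $x$ is the colour matrix defined by $U_\emptyset=1$ and
\begin{equation}
\bar K_S(x)\,U_S(x)=\sum_{\emptyset\ne A\subset S}\cE^c_A(x)\,\bT^c\,
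U_{S\setminus A}(x)\;.
\label{U}
\end{equation}
Here $\cE^c_A(x)$ is the sum of the eikonal vertices of (V2), evaluated on the
current $J_A$ and on the pairs of currents into which $A$ can be divided. It
depends on $x$ only through the term $2z_A(x-x_A)\cdot J_A^c$.

By (V2), $U_S(x)$ is the limit of $J_{S\cup\{*\}}$ for $x_*=x$ and
$z_*\to\infty$. Lemma~\ref{bound} therefore gives
\begin{equation}
\|U_S(x)\|\lesssim\frac1{L(S\cup\{x\})}\,,\qquad
\|U_S(x)-U_S(x')\|\lesssim\frac{|x-x'|}{\Delta}\,\frac1{L(S\cup\{x\})}\;,
\label{Ubound}
\end{equation}
provided that $|x-x'|\le\Delta$ and the segment from $x$ to $x'$ keeps a
distance $\Delta/2$ from $S$. For any vertex with fixed momenta,
\begin{equation}
U_S(x)\,W(\phi_1,\dots,\phi_\nu)=\sum_{S=S_1\sqcup\dots\sqcup S_\nu}
W\big(U_{S_1}(x)\phi_1,\dots,U_{S_\nu}(x)\phi_\nu\big)\;,
\label{group}
\end{equation}
where empty sets are allowed. Indeed, $\bar K_S=\sum_s\bar K_{S_s}$, so by (V3)
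both sides satisfy the recursion (\ref{U}). Equation (\ref{group}) is the
well-known eikonal identity\,\cite{BG2,FS,LLZ}.

\begin{theorem}\label{soft}
Let $I=H\sqcup S$, with $H\neq\emptyset$ and
$z_S\le\lambda\min_{h\in H}z_h$. Then, uniformly in all directions,
\begin{equation}
J_I=J_I^{\rm soft}+O\Big(\frac{\sqrt\lambda}{L(I)}\Big)\,,\qquad
J_I^{\rm soft}=\sum_{S=\sqcup_{h\in H}S_h}
J_H\big(\{U_{S_h}(x_h)\,\phi_h\}\big)\;.
\label{softeq}
\end{equation}
\end{theorem}

\begin{proof}
Spanning trees of $H$ and of the sets $S_h\cup\{h\}$ combine to a spanning tree
of $I$. Thus every term of $J^{\rm soft}_I$ is $O(1/L(I))$, and we may assume
$\lambda\le1$ and $S\ne\emptyset$. We use induction on $|I|$, and call a term
negligible if it is $O(\sqrt\lambda\,K_I/L(I))$. By (\ref{count}), in
(\ref{rec}) we may replace $J_{I_s}$ by $J_{I_s}^{\rm soft}$ for each block
which meets $H$. For a subset $I'=H'\sqcup S'$ with $H'\ne\emptyset$, the
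recoil is bounded by (\ref{Kineq}):
\begin{equation}
|x_{I'}-x_{H'}|=\frac{z_{S'}}{z_{I'}}\,|x_{S'}-x_{H'}|
\le\sqrt{2\lambda K_I/z_{H'}}\;.
\label{recoil}
\end{equation}
For a block of $\pi$ this is $O(\sqrt\lambda\,\ell)$. There are three types of
partition.

(a) All blocks meet $H$. By (V1) with $\kappa=\sqrt\lambda$, the soft momenta
can be dropped from the vertex. The recursion for $J_H$ then sums these terms
to $K_HJ_I^{\rm soft}$.

(b) Two blocks meet $H$ and a third does not. Then $\zeta\le z_S$, so the first
two blocks can be joined by an edge of length $O(\sqrt\lambda\,\ell)$ between
members of $H$. This improves the second bound in (\ref{count}) by
$\sqrt\lambda$, and the term is negligible.

(c) Only one block meets $H$. By (V1) and (V2) these terms give
$\sum_A\cE^c_A(x_H)\bT^cJ^{\rm soft}_{I\setminus A}$. We use (V3) to distribute
$\bT^c$ over the arguments of $J_H$, and in the argument $h$ we replace
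$\cE_A(x_H)$ by $\cE_A(x_h)$. Since $z_h|x_H-x_h|^2\le K_I$, the error is at
most of order
\[
\frac{z_A\sqrt{K_I/z_h}}{L(A)\,L(I\setminus A)}
\lesssim z_A\sqrt{\frac{K_I}{z_h}}\,\sqrt{\frac{K_I}{z_A}}\;\frac1{L(I)}\;,
\]
which is negligible. By (\ref{U}), the result is $J_I^{\rm soft}$ with each term
multiplied by $\sum_h\bar K_{S_h}(x_h)$.

It remains to show that
$K_H+\sum_h\bar K_{S_h}(x_h)=K_I\,(1+O(\sqrt\lambda))$. We have
\[
K_I=K_H+z_H|x_H-x_I|^2+\sum_{b\in S}z_b|x_b-x_I|^2\;.
\]
The middle term is at most $2\lambda K_I$ by (\ref{recoil}). In the last term,
replacing $x_I$ by any $x_h$ causes an error $O(\sqrt\lambda K_I)$, because
$z_b|x_b-x_I|^2\le K_I$ and $z_b|x_h-x_I|^2\le\lambda K_I$.
\end{proof}

\subsection{Collinear limits}

\begin{theorem}\label{coll}
Let $C\subset I$ be a $(\delta,\Delta)$-cluster and $\rho=\delta/\Delta$. Then,
uniformly in all energies and all other angles,
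\begin{equation}
J_I=J_I^{\rm coll}+O\Big(\frac{\rho}{L(I)}\Big)\,,\qquad
J_I^{\rm coll}=J_{I/C}(J_C)\;,
\label{colleq}
\end{equation}
where $J_C$ is inserted as the state of the merged parton.
\end{theorem}

\begin{proof}
Let $B=I\setminus C$. We may assume $B\ne\emptyset$ and $|C|\ge2$. We use
induction on $|I|$, and now call a term negligible if it is $O(\rho K_I/L(I))$.
Each block $I_s$ inherits the cluster $C\cap I_s$, so in (\ref{rec}) we may
replace $J_{I_s}$ by $J_{I_s}^{\rm coll}$. The partitions which do not divide
$C$ then sum exactly to $K_{I/C}J_I^{\rm coll}$. In view of $K_I=K_{I/C}+K_C$
and the recursion for $J_C$, it suffices to show that
\begin{equation}
\sum_{\pi\to\pi'}W_\pi\big(J^{\rm coll}_{I_1},\dots,J^{\rm coll}_{I_\nu}\big)
-J_{I/C}\big(W_{\pi'}(J_{C_1},\dots,J_{C_{\nu'}})\big)
\label{diff}
\end{equation}
is negligible for each partition $\pi'$ of $C$ into $\nu'=2$ or $3$ blocks. The
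sum is over those $\pi$ which induce $\pi'$.

{\it Step 1.} Suppose that the hardest member $h_s$ of some block lies in $B$.
In the spanning tree used for (\ref{count}), attach the other blocks at $h_s$.
Take two members of $C$ in different blocks. The path between them passes
through $h_s$, so it contains an edge from $C$ to $B$, of length at least
$\Delta$. Exchange this edge for the direct one, of length at most $\delta$.
The bound on $L(I)$ improves by a factor $\rho$, so the term is negligible. This
covers all terms with $\nu>\nu'$. From now on $\nu=\nu'$ and
$I_s=C_s\sqcup B_s$.

{\it Step 2.} Put
\[
\zeta=\min_sz_{C_s}\,,\qquad \ell=\sqrt{K_I/\zeta}\,,\qquad
Y=\frac{K_I}{L(I)}\,\min\Big(1,\frac\delta\ell\Big)\;.
\]
The hardest members of the $C_s$ are within $O(\min(\ell,\delta))$ of each
other. Joining the blocks there, and using (\ref{Lfac}), we see that a term of
(\ref{diff}) is $O(Y)$ if its vertex is $O(K_I\ell^{1-\nu})$. This holds for
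$W_{\pi'}$. It holds for $W_\pi$ whenever $z_{I_s}\lesssim z_{C_s}$ for all $s$,
in particular for all terms not covered by Step~1. If $\ell\ge\Delta/3$, then
$Y$ is negligible and the proof is complete.

{\it Step 3.} Let $\kappa=\ell/\Delta<1/3$. Now the single terms need not be
negligible, but all of $B$ is soft. For $b\in B$ we have
$|x_b-x_{C_s}|\ge\Delta/2$, so (\ref{Kineq}) gives
$\min(z_b,\zeta)\le8K_I/\Delta^2=8\kappa^2\zeta<\zeta$. Therefore
$z_b|x_b-x_{C_s}|^2\le2K_I$, and
\[
z_B\lesssim\kappa^2\zeta\,,\qquad
|x_{I_s}-x_{C_s}|\le\frac1\zeta\sum_{b\in B_s}z_b|x_b-x_{C_s}|
\lesssim\frac{K_I}{\zeta\Delta}=\kappa\ell\;.
\]
We make three replacements in (\ref{diff}), keeping all terms with $\nu=\nu'$.
First, $W_\pi\to W_{\pi'}$, with error $O(\kappa Y)$ by (V1). Second,
$J^{\rm coll}_{I_s}\to U_{B_s}(x_{C_s})J_{C_s}$ and $J_{I/C}\to U_B(x_C)$, with
error $O(\kappa Y)$ by Theorem~\ref{soft} for one hard parton. Third,
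$U_{B_s}(x_{C_s})\to U_{B_s}(x_C)$, with error $O(\rho Y)$ by (\ref{Ubound}).
All these errors are negligible, since $\kappa\,\delta/\ell=\rho$. What remains
of (\ref{diff}) vanishes by (\ref{group}).
\end{proof}

\section{Application to $e^+e^-\to m$\,jets at N$^k$LO}

We consider $e^+e^-\to\gamma^*(q)\to n$ partons in conventional dimensional
regularisation, in the rest frame of $q$ and with $q^2=1$:
\begin{equation}
\sigma_n[{\cal O}]=\frac1{n!}\int d\Phi_n\,|M_n|^2\,{\cal O}_n\;.
\end{equation}
The tree level $|M_n|^2$ includes the couplings and the flux factor, and is
summed over the flavour, colour and spin of each parton.

The measurement function ${\cal O}_n$ is a symmetric, smooth function of the
parton energies (down to zero) and directions. It may depend on the orientation
of the event in physical space, but is invariant under orthogonal
transformations of the extra dimensions. We call it an $m$-jet function if it
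reduces to ${\cal O}_{n-1}$ when an energy vanishes, and is zero whenever the
partons of non-zero energy point in fewer than $m$ directions. The total cross
section is the case $m=2$, ${\cal O}=1$.

\subsection{The sectors}

{\it Axis.} Light-cone coordinates are singular in one direction, which we
avoid by a partition of unity. Choose $n+1$ physical directions, labelled by
$\beta$, with disjoint caps around them. Let $\psi_\beta\ge0$ be a smooth
function of the angle to the direction $\beta$, equal to $0$ near this direction
and to $1$ outside its cap. Put
\begin{equation}
\chi_\beta=\prod_i\psi_\beta(p_i)\Big/\sum_{\beta'}\prod_i\psi_{\beta'}(p_i)\;.
\end{equation}
At least one cap is empty, so the denominator is at least $1$. In the term
$\beta$ we put $x=\infty$ in the direction $\beta$. Then all $|x_i|$ are bounded
on the support of $\chi_\beta$, and $z_i$ is comparable to the energy. With
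$N=\{1,\dots,n\}$ and ${\cal N}_n=2^{1-n}(2\pi)^{D-n(D-1)}$,
\begin{equation}
d\Phi_n={\cal N}_n\prod_iz_i^{\Dp-1}dz_i\,d^{\Dp}x_i\;
\delta(1-z_N)\,\delta^{\Dp}(x_N)\,\delta(1-K_N)\;.
\label{PS}
\end{equation}

{\it Energies.} We order $z_1\ge\dots\ge z_n$, which cancels the $1/n!$, and set
\begin{equation}
z_j=\xi_j\,z_{j-1}\,,\qquad0\le\xi_j\le1\,,\qquad j=2,\dots,n\;.
\end{equation}

{\it Angles.} Let $\cT$ be one of the $(2n-3)!!$ rooted binary trees with
leaves $1,\dots,n$. We identify each of its $n-1$ internal nodes $v$ with the
set of leaves below it, and write $v(ij)$ for the smallest node containing $i$
and $j$. Let $\varphi\ge0$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on
$[4,\infty)$. The sector functions are
\begin{equation}
w_\cT=\frac{g_\cT}{\sum_{\cT'}g_{\cT'}}\,,\qquad
g_\cT=\prod_{(i,j,l)}\varphi\Big(\frac{|x_i-x_j|^2}{n^2\,|x_i-x_l|^2}\Big)\;,
\label{w}
\end{equation}
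where the product is over ordered triples with $i\ne j$ and $l\notin v(ij)$.
The clustering tree produced by Kruskal's algorithm has $g_\cT=1$, because a
node formed by an edge of length $h$ has diameter less than $nh$ and distance at
least $h$ from all other points. The denominator is therefore at least $1$.

For each node $v$, let $r_v\omega_v$, with $|\omega_v|=1$, be the vector which
joins the hardest partons of its two branches. These vectors form a spanning
tree, so they fix the $x_i$ up to a translation, with unit Jacobian. On the
support of $g_\cT$ we have $|x_i-x_j|\le2n|x_i-x_l|$ for all triples in
(\ref{w}). If $\bar v$ is the parent of $v$, we can therefore set
\begin{equation}
r_v=2n\,\eta_v\,r_{\bar v}\,,\qquad0\le\eta_v\le1\,,\qquad v\ne N\;.
\end{equation}
The vectors $(x_i-x_j)/r_{v(ij)}$ are polynomials in $\eta$ and $\omega$. On the
support, the triangle inequality gives $r_{v(ij)}\le(4n+1)|x_i-x_j|$, so that
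\begin{equation}
|x_i-x_j|\asymp r_{v(ij)}\;.
\label{reg}
\end{equation}
These variables are local coordinates on the real Fulton--MacPherson
compactification of the space of directions\,\cite{FM}, which has been used for
renormalisation in position space in \cite{BBK}. Its description by ratios of
distances within triples is taken from \cite{Sinha}.

The function $w_\cT$ is smooth in these variables up to $\eta_v=0$. Indeed,
$v(ij)$ and $v(il)$ are nested. Near the support of $g_\cT$, every argument of
$\varphi$ in every $g_{\cT'}$ is thus a positive smooth function, multiplied or
divided by a monomial in the $\eta_v$, and $\varphi$ vanishes for large
arguments.

The three delta functions in (\ref{PS}) fix $z_1$, the translation and $r_N$.
The last condition reads
$r_N^{-2}=\sum_{i<j}z_iz_j|x_i-x_j|^2/r_N^2$. The right hand side is a smooth
function of $\xi,\eta,\omega$ and is $O(\xi_2)$. Since $r_N$ is bounded on the
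support of $\chi_\beta$, we have $r_N\asymp1$ and $\xi_2\asymp1$ there. Hence
$\xi_2$ is not a singular variable, and all energies and directions are smooth
functions of $\xi,\eta,\omega$.

The $2n-4$ singular variables $t_\alpha$ and their exponents $c_\alpha$ are
\begin{equation}
t_\alpha=\xi_j\,,\;\;c_\alpha=n-j+1\quad(j\ge3)\,;\qquad
t_\alpha=\eta_v\,,\;\;c_\alpha=|v|-1\quad(v\ne N)\;.
\end{equation}
At $\xi_j=0$ the partons $j,\dots,n$ are soft. At $\eta_v=0$ the partons in $v$
are collinear. Inserting $\Dp=2-2\eps$ into (\ref{PS}) gives
\begin{align}
\sigma_n[{\cal O}]&=\sum_{\beta,\cT}\int_0^1\prod_\alpha
dt_\alpha\,t_\alpha^{-1-2c_\alpha\eps}\;f_{\beta\cT}(t;\eps)\;,\label{sig}\\
f_{\beta\cT}&=\frac{{\cal N}_n}2\int_0^1\frac{d\xi_2}{\xi_2}
\int\prod_vd\Omega(\omega_v)\;F\;,\qquad
F=\chi_\beta\,w_\cT\,{\cal O}_n\,R^{-2\eps}\,G\;,\label{f}\\
G&=|M_n|^2\prod_iz_i^2\prod_vr_v^2\;,\qquad
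R=z_1^n\,(\xi_2r_N)^{n-1}\prod_{v\ne N}(2n)^{|v|-1}\;.\nn
\end{align}

The angular measure is defined in the usual way. Number the nodes
$j=1,\dots,n-1$. By rotating the extra dimensions, $\omega_j$ can be placed on
the unit sphere of $\mathbb{R}^{j+2}$. If $\tau_j$ is its last component and
$dS_j$ the surface element,
\begin{equation}
d\Omega(\omega_j)=\frac{\pi^{(1-j)/2-\eps}}{\Gamma\big(\frac{1-j}2-\eps\big)}\,
|\tau_j|^{-j-2\eps}\,dS_j\;.
\label{ang}
\end{equation}
As a distribution this is an entire function of $\eps$, since
$|\tau|^a/\Gamma(\frac{a+1}2)$ is entire in $a$\,\cite{GS}. For $\eps$ in a
bounded set, the angular integral in (\ref{f}) is thus bounded by the $C^p$ norm
of $F$ as a function of $\omega$, for some finite $p$. At $\eps=0$ it reduces to
ordinary azimuthal integrations.

\subsection{Real radiation at N$^k$LO}

Let $Z_\alpha$ denote the limit $t_\alpha\to0$.

\begin{theorem}\label{main}
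For every $n\ge3$, the functions $f_{\beta\cT}$ are entire in $\eps$ and extend
continuously to the closed unit cube. In particular, all soft and collinear
limits $Z_\alpha$ commute. The continuation of $\sigma_n$ to $\eps$ near $0$ is
\begin{equation}
\sigma_n[{\cal O}]=\sum_{\beta,\cT}\sum_P\;
\prod_{\alpha\in P}\Big(\frac{-1}{2c_\alpha\eps}\Big)
\int_0^1\prod_{\alpha\notin P}\frac{dt_\alpha}{t_\alpha^{1+2c_\alpha\eps}}\;
\prod_{\alpha\notin P}(1-Z_\alpha)\prod_{\alpha\in P}Z_\alpha\;f_{\beta\cT}\;,
\label{master}
\end{equation}
where $P$ runs over the subsets of the singular variables. The integrals over
$t$ converge absolutely for ${\rm Re}\,\eps<1/(16n)$, and may be expanded in
$\eps$ under the integral sign. For an $m$-jet function and $n=m+k$, every term
in which $P$ contains more than $k$ soft or more than $k$ collinear variables
vanishes identically. The poles are therefore at most $1/\eps^{2k}$.
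\end{theorem}

\begin{proof}
We first show that, for $t_\alpha>0$ and bounded $\eps$,
\begin{itemize}
\item[(i)] $F$ and each of its derivatives with respect to $\omega$ are bounded;
\item[(ii)] $|F(t)-F(t')|\lesssim t_\alpha^{1/2}$ if $t'$ arises from $t$ by
decreasing the single variable $t_\alpha$.
\end{itemize}
The factor $\chi_\beta w_\cT{\cal O}_nR^{-2\eps}$ is smooth. It is thus enough
to prove (i) and (ii) for $G$ in a fixed small neighbourhood of the support of
$\chi_\beta w_\cT$, where (\ref{reg}) and $r_N\asymp1$ still hold. In (ii) we may
assume that $t_\alpha$ is small, as otherwise it follows from (i). If one of the
two points then lies in the support, both lie in this neighbourhood.

The spin sums are polynomials in $D$ and in the trace of the unit Dirac matrix.
The functions $D^a2^{bD/2}$ are linearly independent on the large even integers.
Each coefficient of these polynomials is therefore a fixed linear combination of
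the values of $G$ in finitely many large even dimensions. So we may work in such
a dimension, and prove (i) and (ii) for the amplitude.

Let $\Lambda_I$ be the product of the $r_v$ over the nodes both of whose
branches meet $I$, and put $\hat J_I=\Lambda_IJ_I$. By (\ref{reg}) and Kruskal's
algorithm, $\Lambda_I\asymp L(I)$. The amplitude can be written as
\begin{equation}
M_n\prod_iz_i\prod_vr_v=\sum_\pi\frac{\prod_vr_v}{\prod_s\Lambda_{I_s}}\;
{\cal H}_\pi(\hat J_{I_1},\dots,\hat J_{I_\nu})\;.
\label{amp}
\end{equation}
Here ${\cal H}_\pi$ is the photon vertex, normalised like $W_\pi$. For the
transverse components of the electromagnetic current it consists of the last
terms of (\ref{V3}) and (\ref{V4}). The plus component has the vertex
$2\sqrt{z_{I_1}z_{I_2}}$, and the minus component is fixed by current
conservation. Every $z_I$ is its largest term times a positive polynomial in
$\xi$, so ${\cal H}_\pi$ is smooth in $\sqrt\xi$, $\eta$ and $\omega$. The
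prefactor in (\ref{amp}) is also smooth: it is a constant times
\begin{equation}
r_N^{\nu-1}\prod_{v\ne N}\eta_v^{\,b_v-1}\;,
\label{mono}
\end{equation}
where $b_v\ge1$ is the number of blocks which meet $v$.

It remains to treat $\hat J_I$. It is invariant under translations of $x$ and
under rescalings of $x$ or $z$, so we may set $r_N=z_1=1$. A derivative with
respect to $\omega$ changes $x_i-x_j$ at a rate $O(r_{v(ij)})=O(|x_i-x_j|)$.
Thus (i) follows from Lemma~\ref{bound}.

For $t_\alpha=\xi_j$, let $S=I\cap\{j,\dots,n\}$ and $H=I\setminus S$. If one of
these sets is empty, $\hat J_I$ does not depend on $\xi_j$. Otherwise
Theorem~\ref{soft} gives
\begin{equation}
\hat J_I=\Lambda_IJ_I^{\rm soft}+O(\xi_j^{1/2})\;.
\label{Zs}
\end{equation}
The first term is independent of $\xi_j$, since $U$ is homogeneous of degree
zero in the soft $z$.

For $t_\alpha=\eta_v$, let $C=I\cap v$. If $C$ is empty or equal to $I$, then
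$\hat J_I$ does not depend on $\eta_v$. Otherwise $C$ is a cluster with
$\rho\lesssim\eta_v$, by (\ref{reg}), and Theorem~\ref{coll} gives
\begin{equation}
\hat J_I=\frac{\Lambda_I}{\Lambda_C}\,J_{I/C}(\hat J_C)+O(\eta_v)\;.
\label{Zc}
\end{equation}
By Lemma~\ref{bound}, the merged parton can be moved from $x_C$ to the position
of the hardest member of $v$ with the same error. The first term is then
independent of $\eta_v$. This proves (ii).

Next we apply the interpolation inequality
$\|\cdot\|_{C^p}\lesssim\|\cdot\|_{C^0}^{1/2}\|\cdot\|_{C^{2p}}^{1/2}$, on the
product of spheres, to $F(t)-F(t')$. With (i), (ii) and (\ref{ang}) it yields
\begin{equation}
|f_{\beta\cT}(t;\eps)-f_{\beta\cT}(t';\eps)|\lesssim t_\alpha^{1/4}\;,
\label{hold}
\end{equation}
uniformly in the other variables and for bounded $\eps$. Replace every
$t_\alpha$ by $\max(t_\alpha,t_0)$. By (\ref{hold}), the resulting continuous
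functions converge uniformly as $t_0\to0$. The limit is the required extension,
and it is entire in $\eps$.

Consider a product of factors $(1-Z_\alpha)$, $\alpha\in Q$. We can estimate any
one of them by (\ref{hold}) and each of the others by a factor $2$. Since
$|Q|<2n$,
\begin{equation}
\Big|\prod_{\alpha\in Q}(1-Z_\alpha)f_{\beta\cT}\Big|
\lesssim\min_{\alpha\in Q}t_\alpha^{1/4}\le\prod_{\alpha\in Q}t_\alpha^{1/(8n)}\;.
\label{multi}
\end{equation}
For ${\rm Re}\,\eps<0$, insert $1=\prod_\alpha[Z_\alpha+(1-Z_\alpha)]$ into
(\ref{sig}) and integrate over the variables which have been set to zero. This
gives (\ref{master}). The bound (\ref{multi}) gives the convergence and
justifies the expansion.

Finally, if $P$ contains more than $k$ soft variables, it contains a $\xi_j$
with $j\le m$, and fewer than $m$ partons have non-zero energy. A collapsed node
$v$ removes $|v|-1$ directions, and contains exactly $|v|-1$ nodes. If $P$
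contains more than $k$ nodes, fewer than $m$ directions therefore remain. In
both cases ${\cal O}_n=0$.
\end{proof}

The highest pole of (\ref{master}) can be evaluated without any further
integration. This also allows a comparison with known results. Let $C_i=C_F$ or
$C_A$ be the Casimir of parton $i$, and let $d\sigma_m$ be the four-dimensional
Born cross section, including the sum over flavours.

\begin{theorem}\label{lead}
For an $m$-jet function and every $k\ge1$,
\begin{equation}
\sigma_{m+k}[{\cal O}]=\Big(\frac{\as}{2\pi}\Big)^k\frac1{k!\,\eps^{2k}}
\int d\sigma_m\,{\cal O}_m\,
\prod_{j=0}^{k-1}\Big(\sum_{i=1}^mC_i+\frac j2\,C_A\Big)+O(\eps^{1-2k})\;.
\label{leadeq}
\end{equation}
\end{theorem}

\begin{proof}
By the last step of the previous proof, a contributing $P$ consists of
$\xi_{m+1},\dots,\xi_n$ and of the $k$ nodes of a forest of $m$ binary trees.
Each tree of the forest contains one of the partons $1,\dots,m$, and may be a
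single leaf. Any further $Z_\alpha$ gives zero, so the factors $(1-Z_\alpha)$
can be dropped.

Since the limits commute, we take the collinear ones first. By (\ref{mono}),
photon vertices which divide a tree of the forest do not contribute. By
(\ref{Zc}), the amplitude becomes the Born amplitude with one two-parton current
for each node $v\in P$. In the soft limit this current becomes
$\pm2g_s\,\omega_v\cdot e^c\,\bT^c$ by (V2), and the softer daughter must be a
gluon. Its square, summed over the daughters, is $4g_s^2C_v$ times the unit
matrix, where $C_v$ is the Casimir of the hardest parton in $v$.

At $\eps=0$, the azimuth $\omega_v$ and the normalisation ${\cal N}_n$ give
$1/(8\pi^2)$ for each of these nodes. The pole factors in (\ref{master}) give
$1/[\,k!\,(2\eps)^{2k}\prod_{v\in P}(|v|-1)]$. A forest thus has the weight
\[
\Big(\frac{\as}{2\pi}\Big)^k\frac1{k!\,\eps^{2k}}
\prod_{v\in P}\frac{C_v}{|v|-1}\;.
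\]
In this limit $g_\cT$ vanishes unless $\cT$ contains the forest. The remaining
$w_\cT$ depend only on the $m$ hard directions and sum to one. The remaining
variables parametrise the Born phase space. The sum over forests is symmetric in
the hard partons, so their ordering can be replaced by $1/m!$. After that, the
$\chi_\beta$ also sum to one.

Let $S_j(C)$ be the sum of $\prod_vC_v/(|v|-1)$ over the binary trees on one
parton of Casimir $C$ and $j$ softer gluons. Removing the root, whose softer
branch contains $i$ gluons, gives
\[
S_j(C)=\frac Cj\sum_{i=1}^j\binom ji\,S_{j-i}(C)\,S_{i-1}(C_A)\,,\qquad S_0=1\;.
\]
The generating function $S(C,y)=\sum_jS_j(C)\,y^j/j!$ therefore satisfies
\[
y\,\partial_yS(C,y)=C\,S(C,y)\int_0^ydy'\,S(C_A,y')\;,
\]
an equation similar to those for angular ordered cascades\,\cite{BCM}.
Substitution shows that its unique power series solution is
$S(C,y)=(1-C_Ay/2)^{-2C/C_A}$. The sum over forests, divided by $k!$, is the
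coefficient of $y^k$ in $\prod_{i=1}^mS(C_i,y)$. The binomial series gives
(\ref{leadeq}).
\end{proof}

For the total cross section, the coefficients of
$\sigma_2\,(\as/2\pi)^k/\eps^{2k}$ for $k=1,2,3$ are
\begin{equation}
2C_F\,,\qquad 2C_F^2+\frac12C_FC_A\,,\qquad
\Big(N_c-\frac1{N_c}\Big)\Big(\frac{N_c^2}2-\frac7{12}+\frac1{6N_c^2}\Big)\;.
\end{equation}
They agree with the analytic integrations of the three-, four- and five-parton
matrix elements\,\cite{GGG,JMS}. For three jets, $\sum_iC_i=2C_F+C_A$. The
complete five-parton contribution, which is the process addressed in
\cite{H1,H2}, thus has the coefficient
$\frac12(2C_F+C_A)(2C_F+\frac32C_A)$. The six-parton contribution at N$^3$LO has
\begin{equation}
\tfrac16\,(2C_F+C_A)\,(2C_F+\tfrac32C_A)\,(2C_F+2C_A)\;.
\end{equation}

\subsection{Differential cross sections}

Every point of the closed cube corresponds to massless momenta which add up to
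$q$. Each term in (\ref{master}) is therefore a weighted parton configuration,
and neither the sectors nor the subtractions depend on the observable. The
counterterms follow by inserting (\ref{Zs}) and (\ref{Zc}) repeatedly into
(\ref{amp}), in any order. The terms which vanish for an $m$-jet observable are
recognised from $P$ alone, so the auxiliary cut used for this purpose in
\cite{H1} is not needed.

Only the term $P=\emptyset$ contains the full $n$-parton matrix element. It has
no pole, and can be evaluated in four dimensions. For this term, the argument
leading to (\ref{multi}) can be applied directly to (ii), before the angular
integration. After the substitution $t_\alpha=s_\alpha^{8n}$ the integrand is
bounded, so a Monte Carlo estimate has finite variance.

This term also allows sharp cuts. Let $X$ be an event shape which is Lipschitz
continuous in the energies and directions, such as thrust. Since
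$\int dy\,|\Theta(X-y)-\Theta(X'-y)|=|X-X'|$, the estimate (ii) holds for
${\cal O}=\Theta(X-y)$ after integration over any bounded range of $y$. By
Fubini's theorem, the subtracted integral converges absolutely for almost every
value of the cut.

\section{Outlook}

For the complete tree level matrix element, sector decomposition does not have
to be iterated. Ordering the energies and clustering the directions isolates all
poles, for any number of partons. Single diagrams have further singularities in
which energies and angles are correlated, but Theorems~\ref{soft} and \ref{coll}
show that these always cancel. The growth of the expressions with each
decomposition step, which limited the calculation of \cite{H1,H2}, is thus
replaced by a list of sectors which is known in advance.

The result has three limitations. It concerns tree level radiation into a
massless final state, so a full N$^k$LO prediction still requires the virtual
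and real-virtual contributions. The complete Laurent expansion is established
for smooth measurement functions, because the measure (\ref{ang}) involves
derivatives, and the discontinuities of jet algorithms have not been analysed.
Finally, the number of sectors grows factorially with $n$, and no numerical
implementation has been attempted. The constants in (\ref{w}) and the exponent
in (\ref{multi}) were chosen to keep the proofs short, and are not optimised.

Theorems~\ref{soft} and \ref{coll} are statements about currents and make no
reference to the photon vertex. They are therefore available for other colour
singlet decays as well. The main open step is to find their analogue for loop
amplitudes, where non-integer powers of the multi-parton invariants appear.

\end{document}
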